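\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}

\begin{document}

\title{Pinwheel Schedules and the Exponent $2-\sqrt3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Pinwheel schedule for integers $v_1,\ldots,v_n$ is a sequence in which every $v_i$ consecutive terms include the character $i$. The condition $\sum 1/v_i\le1$ is necessary for a schedule to exist. We prove that it becomes sufficient when each $v_i$ is extended by $v_i^{2-\sqrt3+o(1)}$, and that no smaller exponent works. More generally, we characterize the extension functions with this property up to logarithmic factors. We also find the exponent of the density threshold when the smallest period is replaced by a power mean of the periods. For example, density $1-(\sum v_i^{-2})^{3/4+o(1)}$ guarantees a schedule, and $3/4$ is optimal. This gives the sharp exponent for Bamboo Garden Trimming in terms of the Euclidean norm of the growth rates.
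\end{abstract}

\maketitle

\section{Introduction}

Let $v=(v_1,\ldots,v_n)$ be a vector of integers, each at least $2$, which we call \emph{periods}. We say that $v$ is \emph{schedulable} if there is a sequence in $\{1,\ldots,n\}^{\Z}$ in which, for each $i$, any $v_i$ consecutive positions include the character $i$. Indexing by $\N$ gives the same notion, and a schedulable vector always has a periodic schedule \cite{holte}. The \emph{density} $d(v)=\sum_i1/v_i$ of a schedulable vector is at most $1$. The basic question of the subject is how far this necessary condition is from being sufficient.

One way to measure this is by a bound on the density alone. Kawamura \cite{kawamura} proved the conjecture of Chan and Chin \cite{chan} that $d(v)\le5/6$ suffices. The vectors $(2,3,k)$ show that the constant is optimal.

A second way takes the smallest period $m$ into account. Frisch, Hann-Caruthers and Vahidi Ferdowsi \cite{fhv} deduced from their work on quasi-regular sequences that the threshold tends to $1$ as $m$ grows. G\k{a}sieniec et al.\ \cite{gasieniec} showed that density $1-3/\sqrt m$ suffices. Let $\gamma_\infty(m)$ be the supremum of $1-d(v)$ over unschedulable vectors with all periods at least $m$. Fetik \cite[Theorem 1]{fetik} recently proved that
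\begin{equation}\label{eq:fetik}
 \frac{\log m}{m(\log\log\log m)^2}\ll\gamma_\infty(m)\ll\frac{\log^3m}{m}.
\end{equation}

This settles the exponent when all periods have the same order of magnitude. When they do not, it makes every character pay for the shortest period. To turn a vector of density $1$ into a schedulable one by applying \eqref{eq:fetik}, we multiply all periods by $1+O(m^{-1}\log^3m)$. A single short period then costs each long period a fixed fraction of its length.

In this paper we determine the true cost when periods of all sizes are present. It is governed by an obstruction between different scales, which is polynomially large.

\subsection*{Extending the Periods}
We ask for an extension of each period that depends on that period only.

\begin{definition}
A \emph{gauge} is a nondecreasing function $f\colon[1,\infty)\to[1,\infty)$ such that $f(x)/x$ is nonincreasing and $f(x)=O(\sqrt x)$. A gauge is \emph{sufficient} if there is an integer $C\ge1$ such that, for every $v$ with $d(v)\le1$, the vector with entries $\floor{v_i+f(v_i)}+C$ is schedulable. For large $x$, put
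\[
 Q_f(x)=\frac{f(x)^3\,f\bigl(x/f(x)\bigr)}{x}.
\]
\end{definition}

We also replace the smallest period by a mean. For $q\ge2$, let
\begin{align*}
 m_q(v)&=\Bigl(\sum_i v_i^{-q}\Bigr)^{-1/(q-1)},\\
 \gamma_q(m)&=\sup\{1-d(v)\mid v\text{ is unschedulable and }m_q(v)\ge m\}.
\end{align*}
When $d(v)=1$, the number $\log m_q(v)$ is the R\'enyi entropy of order $q$ of the distribution $(1/v_i)_i$, and $m_q(v)$ decreases to $\min_iv_i$ as $q\to\infty$.

\subsection*{Main Results}
Throughout, logarithms are natural and
\[
 \alpha=2-\sqrt3=0.2679\ldots.
\]
Our first result identifies the optimal exponent of extension.

\begin{theorem}\label{thm:exponent}
\leavevmode
\begin{enumerate}
\item There is a constant $C$ such that, for every $v$ with $d(v)\le1$, the vector with entries $\floor{v_i+Cv_i^\alpha\log^2v_i}$ is schedulable.
\item There are vectors $v$ with $d(v)\le1$ and arbitrarily large smallest period for which the vector with entries $\floor{v_i+v_i^\alpha/\log^2v_i}$ is not schedulable.
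\end{enumerate}
\end{theorem}

The number $\alpha$ solves $3\alpha+\alpha(1-\alpha)=1$. This equation comes from a criterion that applies to all gauges.

\begin{theorem}\label{thm:criterion}
Let $f$ be a gauge.
\begin{enumerate}
\item If $Q_f(x)/\log^7x\to\infty$, then $f$ is sufficient.
\item If $\liminf_{x\to\infty}Q_f(x)\log^4x=0$, then $f$ is not sufficient. For every $C$, there are counterexamples with arbitrarily large smallest period.
\end{enumerate}
\end{theorem}

Our third result gives the exponent of the threshold for each of the means $m_q$. It tends to the exponent in \eqref{eq:fetik} as $q\to\infty$.

\begin{theorem}\label{thm:means}
Fix $q\ge2$ and let $\theta=(q+1)/(q+2)$. For large $m$,
\[
 \frac{1}{m^{\theta}\log m}\ll_q\gamma_q(m)\ll_q\frac{\log^3m}{m^{\theta}}.
\]
\end{theorem}

In Bamboo Garden Trimming \cite{gasieniec}, bamboo $i$ grows by $h_i>0$ each day, where $\sum_ih_i=1$, and one bamboo is cut to the ground each day. The \emph{optimal height} is the infimum, over all cutting schedules, of the supremum of the heights reached.

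\begin{corollary}\label{cor:bamboo}
As $\sigma\to0$, the supremum of the optimal height over gardens with $\sum_ih_i^2\le\sigma$ is $1+\sigma^{3/4+o(1)}$.
\end{corollary}

Our constructions of schedules use the upper bound in \eqref{eq:fetik}. Our proofs of unschedulability use neither bound. We do not determine the exact powers of the logarithm, either in our theorems or in \eqref{eq:fetik}.

\section{Main Techniques and Ideas}

\subsubsection*{The exponent}
Consider $N$ characters with generic periods near $a$, and fill the remaining density with characters of a single long period $A$. Rounding the short periods until they fit together costs about $1/a$ in density. If we cannot afford that, the short characters behave like independent arithmetic progressions. Their number in a window of length $A$ then fluctuates by about $\sqrt N$. Each such window must also contain all the long characters, so this costs about $\sqrt N/A$. The two costs agree when $A=a\sqrt N$.

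Extending the periods by $f$ saves about $Nf(a)/a^2+f(A)/A$. The critical case is therefore $a=A/f(A)$ and $N=a/f(a)=f(A)^2$, which is the equation $Q_f(A)=1$.

\subsubsection*{Constructing schedules}
Lemma~\ref{lem:upper} shows that nothing much worse can happen. We split the characters into short, medium and long ones. Each short character receives a progression with a random phase, and the medium characters share one further progression. Hall's theorem moves the points to distinct positions, as in \cite{kst} and \cite[Section 5]{fhv}. These points fill at most half of the positions, so they move only a logarithmic distance. The whole fluctuation of size $\sqrt N$ is left to the long characters, for which it is cheapest. We then apply \eqref{eq:fetik} separately to the medium and long characters.

\subsubsection*{Excluding schedules}
Lemma~\ref{lem:lower} makes the obstruction rigorous. The difficulty is that a schedule chooses its phases after seeing the periods, and may let them drift. We handle this by counting. We build $2^N$ vectors that differ in their sets of short periods. Given a schedule for one of them, the spare room in a sliding window is a nonnegative function of small mean, and its large Fourier coefficients nearly determine the short periods. Sampling from this function describes those coefficients with far fewer than $N$ bits. Hence the vectors cannot all be schedulable.

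The sampling step is Maurey's empirical method \cite{pisier}, used as in the work of Rudelson and Vershynin \cite{rv}. Fetik's logarithmic lower bound \cite[Section 3]{fetik} also uses window counts and Maurey's method, for periods of a single scale.

\section{Proof of Theorems \ref{thm:exponent} and \ref{thm:criterion}}

We first state the two lemmas on which everything rests. They are proved in Sections~\ref{sec:upper} and~\ref{sec:lower}.

\begin{lemma}\label{lem:upper}
There is an absolute constant $C_1\ge1$ with the following property. Let $3\le M\le A$ be integers and let $L=\log A$. Let $v$ satisfy $\sum_{v_i<A}1/v_i\le1/4$, and let $N$ be the number of its entries below $M$. If
\[
 1-d(v)\ge C_1\Bigl(\frac{L^3}{M}+\frac{\sqrt{NL}}{A}+L^2\sum_{v_i<M}\frac1{v_i^2}\Bigr),
\]
then $v$ is schedulable.
\end{lemma}

\begin{lemma}\label{lem:lower}
Let $c=10^{-10}$. Let $a$ be a sufficiently large integer, and let $N$ be an integer with $(c^{-1}\log a)^2\le N\le a/100$. Put $\eps=c/(a\log a)$. There is an unschedulable vector $w$ such that
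\begin{enumerate}
\item $1-2\eps\le d(w)\le1-\eps$,
\item $N$ entries of $w$ lie in $[a,3a/2]$, and
\item all other entries equal one integer $A\in[a\sqrt N,2a\sqrt N]$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:criterion}, part (1)]
Since $Q_f(x)\le f(x)^4/x$, we have $f(x)\ge x^{1/4}$ for large $x$. The two monotonicity conditions also make $f$ continuous.

Let $d(v)\le1$, $w_i=\floor{v_i+f(v_i)}+C$ and $\eps=1-d(w)$. Then
\begin{equation}\label{eq:budget}
 \eps\ge\sum_i\frac{w_i-v_i}{v_iw_i}\ge\sum_i\frac{f(v_i)}{v_iw_i}\ge\sum_i\frac{f(w_i)}{w_i^2}.
\end{equation}
We will show that $w$ is schedulable whenever $\eps<\eps_0$, where $\eps_0>0$ depends only on $f$. This is enough: all entries of $w$ are at least $C$, so \eqref{eq:fetik} covers the case $\eps\ge\eps_0$ once $C$ is large.

For small $\eps$, choose $x$ with $f(x)/x=4\eps$. As $\eps\to0$ we have $x\to\infty$. Put
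\[
 y=\frac{x}{f(x)}=\frac1{4\eps},\qquad A=\ceil x,\qquad L=\log A,\qquad M=\ceil{12C_1L^3y}.
\]
We have $\sqrt x\ll y\le x^{3/4}$, so $3\le M\le A$ for small $\eps$. If $w_i<A$, then $w_i<x$ and $f(w_i)/w_i\ge4\eps$. Thus \eqref{eq:budget} gives $\sum_{w_i<A}1/w_i\le1/4$.

Now we bound the three terms in Lemma~\ref{lem:upper}.
\begin{itemize}
\item By the choice of $M$, we have $C_1L^3/M\le\eps/3$.
\item By \eqref{eq:budget}, $N\le\eps M^2/f(M)\ll L^6y/f(y)$. Hence
\[
 \frac{\sqrt{NL}}{A}\ll\frac1y\Bigl(\frac{L^7y^3}{x^2f(y)}\Bigr)^{1/2}
 =4\eps\Bigl(\frac{L^7}{Q_f(x)}\Bigr)^{1/2}=o(\eps).
\]
\item By \eqref{eq:budget}, every $w_i$ is at least $\eps^{-1/2}\ge\sqrt y$, so $f(w_i)\ge y^{1/8}$. Using \eqref{eq:budget} again, $L^2\sum_iw_i^{-2}\le L^2y^{-1/8}\eps=o(\eps)$.
\end{itemize}
These estimates do not depend on $v$ or $C$. So Lemma~\ref{lem:upper} applies to $w$ for all sufficiently small $\eps$.
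\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}, part (2)]
Fix $C$ and let $g=f+C$. This is a gauge, and $Q_g\le(1+C)^4Q_f$. So we may take $x$ arbitrarily large with $Q_g(x)\log^4x$ arbitrarily small. With $c$ as in Lemma~\ref{lem:lower}, put
\[
 y=\frac{x}{g(x)},\qquad a=\floor{\frac{cy}{8\log x}},\qquad
 N=\ceil{(x/a)^2},\qquad \eps=\frac{c}{a\log a}.
\]
Then $a\to\infty$ with $x$, $\eps\ge8/y$, and $N\ge(c^{-1}\log a)^2$. Also $N\ll g(x)^2\log^2x$ and $g(a)\le g(y)$, so
\[
 \frac{Ng(a)\log a}{a}\ll Q_g(x)\log^4x.
\]
We may therefore assume that the left side is at most $c/8$. In particular, $N\le a/100$.

Let $w$ be given by Lemma~\ref{lem:lower}. Its long period satisfies $A\ge a\sqrt N\ge x$ and occurs at most $A$ times. Define $v_i=\floor{w_i-g(w_i)}$. For large $a$ we have $v_i\ge w_i-2g(w_i)\ge w_i/2$. Consequently,
\[
 d(v)-d(w)\le4\sum_i\frac{g(w_i)}{w_i^2}
 \le\frac{4Ng(a)}{a^2}+\frac{4g(A)}{A}\le\frac\eps2+\frac4y\le\eps.
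\]
Thus $d(v)\le1$, and all entries of $v$ are at least $a/2$. Finally,
\[
 \floor{v_i+f(v_i)}+C\le v_i+g(w_i)\le w_i,
\]
so a schedule for the extension of $v$ would be a schedule for $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exponent}]
Since $2/\log2000<\alpha<1/2$, the functions
\[
 f_+(x)=x^\alpha\log^2(2000x),\qquad
 f_-(x)=\max\Bigl\{1,\frac{2x^\alpha}{\log^2(2000x)}\Bigr\}
\]
are gauges. From $3\alpha+\alpha(1-\alpha)=1$ we get
\[
 Q_{f_\pm}(x)\asymp(\log x)^{\pm(8-2\alpha)},
\]
and $8-2\alpha>7$. Apply the two parts of Theorem~\ref{thm:criterion} to $f_+$ and $f_-$ respectively. It remains to note that $f_+(x)+C\ll x^\alpha\log^2x$ for $x\ge2$, and that $f_-(x)\ge x^\alpha/\log^2x$ for large $x$.
\end{proof}

\section{Proof of Lemma \ref{lem:upper}}\label{sec:upper}

\subsection{Scheduling Inside a Subset}
We use the upper bound in \eqref{eq:fetik} in the following form. It is stated for large $m$ in \cite{fetik}; enlarging the constant makes the hypothesis vacuous for the remaining $m$.

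\begin{theorem}[Fetik {\cite[Theorem 1]{fetik}}]\label{thm:fetik}
There is a constant $C_0\ge4$ such that, for each integer $m\ge2$, every vector with periods at least $m$ and density at most $1-C_0m^{-1}\log^3m$ is schedulable.
\end{theorem}

\begin{claim}\label{claim:subset}
Let $Z\subseteq\Z$, $0<\beta\le1$ and $\Delta\ge0$. Suppose that, for every $\ell$, any $\ell$ consecutive integers include at least $\beta\ell-\Delta$ elements of $Z$. Let $K\ge2$ be an integer, and let $u$ be a vector with periods at least $K$ and
\[
 d(u)\le\beta-\frac{\Delta+C_0\log^3K}{K}.
\]
Then characters can be placed on $Z$ so that any $u_i$ consecutive integers include a position carrying $i$.
\end{claim}

\begin{proof}
Let $\beta'=\beta-\Delta/K$, $w_i=\ceil{\beta'u_i}$ and $m=\ceil{\beta'K}$. Since $\beta'K\ge C_0\log^3K>1$, we have $2\le m\le K$. Moreover, $w_i\ge m$ and
\[
 d(w)\le\frac{d(u)}{\beta'}\le1-\frac{C_0\log^3K}{\beta'K}\le1-\frac{C_0\log^3m}{m}.
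\]
By Theorem~\ref{thm:fetik}, $w$ has a schedule. Write it along the elements of $Z$ in increasing order. Any $u_i$ consecutive integers include at least $\beta u_i-\Delta\ge\beta'u_i$ elements of $Z$. They therefore include $w_i$ consecutive elements of $Z$, one of which carries $i$.
\end{proof}

\subsection{The Construction}
Let $\eta$ be the expression in parentheses in Lemma~\ref{lem:upper}, so that $C_1\eta\le1-d(v)\le1$. Call a character \emph{short} if $v_i<M$, \emph{medium} if $M\le v_i<A$, and \emph{long} otherwise. Write $d_S$, $d_M$ and $d_L$ for the densities of the three classes.

\subsubsection{Step 1: the rates}
Put $D=\ceil{6L}\le7L$ and $T=A^2$. Each short period satisfies $v_i\ge L\sqrt{C_1}$, so $v_i\ge2D$ if $C_1\ge196$.

For each short character $i$, let $r_i$ be the least multiple of $1/T$ that is at least $1/(v_i-D)$. Then
\[
 r_i\le\frac1{v_i}+\frac{2D}{v_i^2}+\frac1T.
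\]
Let $r_0$ be the least multiple of $1/T$ that is at least $d_M+(D+1+C_0L^3)/M$. Let $r$ be the sum of these $N+1$ rates. Since $N\le M/4$, we have $(N+1)/T\le1/M$. Hence, for an absolute constant $C_2$,
\begin{equation}\label{eq:rate}
 r\le d_S+d_M+C_2\eta.
\end{equation}
Taking $C_1\ge4C_2$ gives $r\le1/2$.

\subsubsection{Step 2: the phases}
For each of the $N+1$ rates, take the progression $X_i=(\Z+\phi_i)/r_i$, where the $\phi_i$ are independent and uniform in $[0,1)$. Points of different progressions are regarded as distinct. For integers $s$ and $\ell\ge0$, let $\nu(s,\ell)$ be the total number of points in $(s,s+\ell]$.

\begin{claim}
The phases can be chosen so that, for all $s$ and $\ell$,
\begin{align}
 \nu(s,\ell)&\le\ell+D,\label{eq:hall}\\
 \nu(s,\ell)&\le r\ell+\sqrt{3(N+1)L}.\label{eq:fluct}
\end{align}
\end{claim}

\begin{proof}
The progression $X_i$ contributes $\floor{r_i\ell}$ plus a Bernoulli variable, and its contribution has mean $r_i\ell$. By independence,
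\[
 \mathbb{E}\exp(\nu(s,\ell))\le\exp\bigl((\mathrm e-1)r\ell\bigr)\le\exp(\ell).
\]
So \eqref{eq:hall} fails for a given pair $(s,\ell)$ with probability at most $\exp(-D)\le A^{-6}$. By Hoeffding's inequality, \eqref{eq:fluct} also fails with probability at most $A^{-6}$.

There are $A^4$ pairs with $0\le s,\ell<T$, so some choice of phases satisfies both bounds for all of them. The identities $\nu(s+T,\ell)=\nu(s,\ell)$ and $\nu(s,\ell+T)=\nu(s,\ell)+rT$ give the remaining cases.
\end{proof}

\subsubsection{Step 3: the positions}
Join each point $x$ to the integers $\ceil x,\ldots,\ceil x+D$. The neighborhood of a finite set of points is a union of maximal intervals of integers. If one of these is $(s,s+\ell]$, the points of the set that are joined to it lie in $(s,s+\ell-D]$. By \eqref{eq:hall}, there are at most $\ell$ of them. Every point has finitely many neighbors, so Hall's theorem assigns distinct neighboring integers to all the points.

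Put each short character $i$ on the positions assigned to $X_i$. The interval $(s,s+v_i-D]$ contains a point of $X_i$, and its position lies in $(s,s+v_i]$. So the short characters meet their requirements.

By the same reasoning, any $\ell$ consecutive integers include at least $r_0\ell-D-1$ positions assigned to $X_0$. By the choice of $r_0$, Claim~\ref{claim:subset} with $K=M$ schedules the medium characters on these positions.

The assigned positions in $(s,s+\ell]$ come from points in $(s-D,s+\ell]$. By \eqref{eq:fluct}, any $\ell$ consecutive integers therefore include at least $(1-r)\ell-\Delta$ unassigned positions, where $\Delta=D+\sqrt{3(N+1)L}$. We have $(\Delta+C_0L^3)/A\le C_3\eta$ for an absolute constant $C_3$. If $C_1\ge C_2+C_3$, then \eqref{eq:rate} gives
\[
 d_L\le1-d_S-d_M-C_1\eta\le1-r-\frac{\Delta+C_0L^3}{A}.
\]
So Claim~\ref{claim:subset} with $K=A$ schedules the long characters on the unassigned positions. If a class is empty, we fill its positions arbitrarily. This proves Lemma~\ref{lem:upper}.\qed

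\section{Proof of Lemma \ref{lem:lower}}\label{sec:lower}

Write $e(x)=\exp(2\pi\mathrm{i}x)$, and let $\norm x$ be the distance from $x$ to the nearest integer. In this section,
\[
 L=\log a,\qquad P=\ceil{10^5NL},\qquad T=Pa,\qquad \eta=\frac{4c\sqrt N}{L}.
\]

\subsection{Step 1: A Family of Vectors}
Let $g=\floor{a/(20N)}\ge a/(40N)$, and consider the integers
\[
 b_k=a+kg\in[a,3a/2],\qquad 1\le k\le10N.
\]
For each $k$, at least two fifths of the residues $A$ modulo $b_k$ satisfy $\norm{A/b_k}\ge1/4$. Hence so do at least one fifth of the integers in $[a\sqrt N,2a\sqrt N]$. By averaging, we can fix $A$ in this interval and a set $\mathcal B$ of $2N$ of the $b_k$ such that
\begin{equation}\label{eq:nonresonant}
 \abs{1-e(A/b)}\ge\sqrt2\qquad\text{for all }b\in\mathcal B.
\end{equation}

Split $\mathcal B$ into $N$ pairs. A \emph{selection} is a set $B\subseteq\mathcal B$ containing exactly one member of each pair. Given a selection $B$, let $w_B$ consist of the periods in $B$, which we call short, and $n_B$ copies of $A$. Here $n_B$ is as large as possible subject to $d(w_B)\le1-\eps$. Since $1/A\le1/(a\sqrt N)\le\eps$, we have $d(w_B)\ge1-2\eps$.

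Thus each $w_B$ has the three properties in the lemma. Suppose, for a contradiction, that all $2^N$ of these vectors are schedulable.

\subsection{Step 2: A Good Window}
Fix a selection $B$ and a periodic schedule for $w_B$. We name each short character by its period $b$, and write $\rho_b\ge1/b$ for its frequency. The long characters have total frequency at least $n_B/A$, so
\begin{equation}\label{eq:excess}
 \sum_{b\in B}\Bigl(\rho_b-\frac1b\Bigr)\le1-d(w_B)\le2\eps.
\end{equation}

Suppose that $b$ occurs at $x$ and next at $x'$. Define the \emph{drift} at $x$ to be $1-(x'-x)/b$, which is nonnegative. Summing over a period of the schedule shows that the drift of $b$ per position is $\rho_b-1/b$. Let $\delta_b$ be the total drift of the occurrences of $b$ in $(-A,T]$.

Let $S(t)$ be $1$ if position $t$ carries a short character, and $0$ otherwise. Any $A$ consecutive positions contain all the long characters. Therefore
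\[
 G(t)\coloneqq A-n_B-\sum_{t-A<x\le t}S(x)\ge0.
\]
The mean of $G$ is $A-n_B-A\sum_b\rho_b\le A(1-d(w_B))\le2\eps A\le\eta$.

Shift the schedule uniformly at random. By \eqref{eq:excess} and Markov's inequality, each of the following three bounds fails with probability at most $1/4$:
\begin{equation}\label{eq:window}
\begin{gathered}
 \sum_{b\in B}\delta_b\le8\eps(T+A),\\
 \Gamma\coloneqq\sum_{t=0}^{T-1}G(t)\le4\eta T,\qquad G(0)+G(T)\le8\eta.
\end{gathered}
\end{equation}
Fix a shift for which all three hold. As $A\le T$, the first gives
\begin{equation}\label{eq:drift}
 \sum_{b\in B}\delta_b\le\frac{16cP}{L}\le\frac{N}{1000}.
\end{equation}

\subsection{Step 3: Reading Off the Selection}
For $b'\in\mathcal B$, define
\[
 W(b')=\sum_{t=1}^{T}\bigl(S(t)-S(t-A)\bigr)e(t/b').
\]

\begin{claim}\label{claim:read}
For all but at most $N/5$ elements $b'\in\mathcal B$, we have $\abs{W(b')}\ge P/2$ if $b'\in B$, and $\abs{W(b')}\le P/10$ if $b'\notin B$.
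\end{claim}

\begin{proof}
Let $Y_b$ be the set of positions carrying $b$. Then $W=\sum_{b\in B}W_b$, where
\begin{equation}\label{eq:Wb}
 W_b(b')=\sum_{x\in Y_b\cap(0,T]}e(x/b')-e(A/b')\sum_{x\in Y_b\cap(-A,T-A]}e(x/b').
\end{equation}

First suppose that $b'=b$ and $\delta_b\le1/100$. From one occurrence of $b$ to the next, $x/b$ decreases modulo $1$ by the drift. So there is a complex number $z$ of modulus $1$ with $\abs{e(x/b)-z}\le2\pi\delta_b$ for all $x\in Y_b\cap(-A,T]$. If one of the two sums in \eqref{eq:Wb} has $j$ terms, then
\[
 \floor{T/b}\le j\le T/b+1+\delta_b.
\]
Each sum is therefore within $2\pi\delta_bj+2\le T/(10b)$ of $zT/b$. By \eqref{eq:nonresonant},
\begin{equation}\label{eq:own}
 \abs{W_b(b)}\ge\Bigl(\sqrt2-\frac15\Bigr)\frac Tb\ge\frac{2P}{3}.
\end{equation}

Next suppose that $b=b_k$ and $b'=b_{k'}$ with $k\ne k'$, with no assumption on $\delta_b$. Put $\zeta=e(b/b')$. Since $\abs{b-b'}\le b'/2$,
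\[
 \abs{1-\zeta}\ge\frac{4\abs{b-b'}}{b'}\ge\frac{\abs{k-k'}}{15N}.
\]
Let $x_1<\cdots<x_j$ be the positions in either sum in \eqref{eq:Wb}, and let $z_p=e(x_p/b')$. Then
\[
 (1-\zeta)\sum_{p=1}^jz_p=z_1-\zeta z_j+\sum_{p=1}^{j-1}(z_{p+1}-\zeta z_p).
\]
Each $\abs{z_{p+1}-\zeta z_p}$ is at most $2\pi b/b'$ times the drift at $x_p$. So the right side has modulus at most $2+3\pi\delta_b\le10(1+\delta_b)$. It follows that
\[
 \abs{W_b(b')}\le\frac{300N(1+\delta_b)}{\abs{k-k'}}.
\]
We have $\sum_{k'\ne k}1/\abs{k-k'}\le2(1+\log(10N))\le2L$. Together with \eqref{eq:drift}, this gives
\[
 \sum_{b'\in\mathcal B}\ \sum_{b\in B\setminus\{b'\}}\abs{W_b(b')}\le601N^2L.
\]
Hence the inner sum exceeds $P/10$ for at most $N/10$ values of $b'$. By \eqref{eq:drift}, at most $N/10$ elements $b'\in B$ have $\delta_{b'}>1/100$. For all other $b'$, the claim follows from \eqref{eq:own} and the triangle inequality.
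\end{proof}

\subsection{Step 4: A Short Description}
The next claim is where we use that $G$ is nonnegative and has small mean. Let $s=\ceil{8(260\eta)^2L}$.

\begin{claim}\label{claim:sample}
There are $t_1,\ldots,t_s\in\{0,\ldots,T-1\}$ such that the numbers
\[
 \widetilde W(b)=\bigl(e(1/b)-1\bigr)\frac{\Gamma}{s}\sum_{p=1}^se(t_p/b)
\]
satisfy $\lvert W(b)-\widetilde W(b)\rvert\le0.11P$ for all $b\in\mathcal B$.
\end{claim}

\begin{proof}
We have $S(t)-S(t-A)=G(t-1)-G(t)$. Summation by parts gives
\[
 W(b)=\bigl(e(1/b)-1\bigr)\sum_{t=0}^{T-1}G(t)e(t/b)+G(0)-G(T)e(T/b).
\]
By \eqref{eq:window}, the last two terms contribute at most $8\eta\le P/100$. If $\Gamma=0$, we are done.

Otherwise, choose $t_1,\ldots,t_s$ independently, taking the value $t$ with probability $G(t)/\Gamma$. Apply Hoeffding's inequality to the real and imaginary parts. For each $b$, the average of the $e(t_p/b)$ is within $1/(260\eta)$ of its expectation, except with probability at most
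\[
 4\exp\Bigl(-\frac{s}{4(260\eta)^2}\Bigr)\le\frac4{a^2}.
\]
Since $8N<a^2$, some choice works for all $b\in\mathcal B$. Finally,
\[
 \abs{e(1/b)-1}\,\Gamma\le\frac{2\pi}{a}\cdot4\eta Pa\le26\eta P,
\]
so the sampling error is at most $P/10$.
\end{proof}

Call $(\Gamma,t_1,\ldots,t_s)$ the \emph{record} of the selection $B$. For large $a$, its entries are nonnegative integers below $a^3$. Moreover,
\[
 3L(s+1)\le24\cdot260^2\cdot16c^2N+6L\le N/20.
\]
So there are at most $\exp(N/20)$ possible records.

A record determines $\widetilde W$, and hence the set
\[
 \widetilde B=\{b\in\mathcal B\mid\lvert\widetilde W(b)\rvert\ge0.3P\}.
\]
By Claims~\ref{claim:read} and~\ref{claim:sample}, the sets $B$ and $\widetilde B$ differ in at most $N/5$ elements. A selection is determined by which of the first members of the $N$ pairs it contains. Thus a single record belongs to at most
\[
 \sum_{j\le N/5}\binom Nj\le2^{0.73N}
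\]
selections. We conclude that $2^N\le\exp(N/20)\,2^{0.73N}$, which is false. This proves Lemma~\ref{lem:lower}.\qed

\section{Proof of Theorem \ref{thm:means}}

\subsection{The Upper Bound}
Let $m$ be large and $m_q(v)\ge m$, so that $\sum_iv_i^{-q}\le m^{1-q}$. Take $A=\floor{m/4}$ and $M=\ceil{m^\theta}\le A$. Then
\[
 \sum_{v_i<A}\frac1{v_i}\le A^{q-1}m^{1-q}\le\frac14,
 \qquad
 \sum_{v_i<M}\frac1{v_i^2}\le M^{q-2}m^{1-q}\le\frac1M.
\]
The number $N$ of entries below $M$ satisfies
\[
 N\le M^qm^{1-q}\ll_q m^{2/(q+2)}=m^{2-2\theta},
\]
so $\sqrt N/A\ll_q m^{-\theta}$. All three terms in Lemma~\ref{lem:upper} are therefore $O_q(m^{-\theta}\log^3m)$, which proves the upper bound.

\subsection{The Lower Bound}
Apply Lemma~\ref{lem:lower} with $a=\ceil{2m^\theta}$ and $N=\ceil{m^{2-2\theta}}$. Its hypotheses hold for large $m$ because $0<2-2\theta<\theta$. The resulting vector $w$ has $A\ge a\sqrt N\ge2m$. Since $2-2\theta-q\theta=1-q$,
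\[
 \sum_iw_i^{-q}\le Na^{-q}+A^{1-q}\le2^{2-q}m^{1-q}\le m^{1-q}.
\]
So $w$ is unschedulable, $m_q(w)\ge m$, and $1-d(w)\gg m^{-\theta}/\log m$. This completes the proof of Theorem~\ref{thm:means}.\qed

\begin{proof}[Proof of Corollary \ref{cor:bamboo}]
Let $\sum_ih_i^2\le\sigma$ with $\sigma$ small. Put $\eps=C\sigma^{3/4}\log^3(1/\sigma)$ and $v_i=\floor{(1+\eps)/h_i}$. Then
\[
 \frac1{v_i}\le\frac{h_i}{1+\eps}+2h_i^2\le2h_i.
\]
Hence $d(v)\le1-\eps/2+2\sigma$ and $m_2(v)\ge1/(4\sigma)$. If $C$ is large, Theorem~\ref{thm:means} with $q=2$ gives a schedule for $v$. Cutting according to it keeps every height at most $1+\eps$.

Conversely, take the vector $w$ constructed above with $q=2$ and $m=4/\sigma$, and put $h_i=1/(d(w)w_i)$. These rates sum to $1$, and $\sum_ih_i^2\le\sigma$ because $d(w)\ge1/2$. A cutting schedule that keeps every height at most $1/d(w)$ would be a Pinwheel schedule for $w$. So the optimal height is at least $1/d(w)$, and $1/d(w)-1\gg\sigma^{3/4}/\log(1/\sigma)$.
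\end{proof}

\end{document}
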